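\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ddb}{\partial\bar\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\hfill$\Diamond$\end{preremark}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{Degeneration of K\"ahler structures and\\ Hodge theory of singular Bohr--Sommerfeld fibers}
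\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many quantum states a singular fiber receives when K\"ahler polarizations degenerate to a real polarization. We work with tropical degenerations, which exist on every projective manifold and whose singular fibers include hyperbolic fibers and their analogues in all dimensions. We show that the Hilbert space $H^0(X,K_X\otimes L)$ splits, up to exponentially small errors, into an orthogonal sum over the fibers. The summand of a fiber is the top piece of the Hodge filtration on its middle cohomology, with coefficients in the limiting flat line bundle.

For a Lagrangian torus this is the rule of \'Sniatycki. A singular fiber can carry states without satisfying any Bohr--Sommerfeld condition, and it can carry arbitrarily many. The weight filtration of the fiber gives the growth of the norms of its states. The same description holds for half-form corrected quantization, provided that the degeneration is imposed on the K\"ahler form plus one half of its Ricci form.
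\end{abstract}

\tableofcontents

\section{Introduction}

In a real polarization with compact fibers there are usually no smooth polarized sections, and \'Sniatycki \cite{Sn} looked for the quantum states in sheaf cohomology instead. If all fibers are Lagrangian tori of dimension $n$, the result is the sum over the fibers of their $n$-th cohomology with coefficients in the prequantum bundle. Only the Bohr--Sommerfeld fibers contribute. Most integrable systems have singular fibers, however, and for these the recipe behaves erratically. Elliptic singularities contribute nothing \cite{Ha}, while hyperbolic and focus-focus singularities can contribute infinite-dimensional spaces \cite{HM,MPS}. Index localization \cite{FFY} attaches integers to singular fibers, but it does not produce spaces of holomorphic sections living on them.

A second approach lets K\"ahler polarizations degenerate to the real one and follows the holomorphic sections. For toric manifolds this was done by Baier, Florentino, Mour\~ao and Nunes \cite{BFMN}. Kirwin, Mour\~ao and Nunes \cite{KMN} included the half-form correction, showed that it moves all states off the singular fibers, and proposed degeneration as a way of defining quantization in singular real polarizations. Convergence has since been proved for flag manifolds \cite{HKo}, for manifolds with toric degenerations \cite{HHK}, for fibrations without singular fibers \cite{HY}, for K3 surfaces \cite{Hat}, and for mixed toric polarizations \cite{WY}. In the real polarizations reached in these works, the states are indexed by Bohr--Sommerfeld fibers, one for each. To our knowledge, no formula has been available for the states which a more general singular fiber receives in the limit.

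In this paper we give such a formula. We take degenerating K\"ahler forms $\varpi_s$ on a toric manifold, of the kind used in \cite{BFMN,KMN}, and restrict them to a subvariety $X$ of dimension $n$. The subvariety may degenerate at the same time. We assume that it is sch\"on, which is a transversality condition. Every projective manifold with a very ample line bundle $L$ occurs in this way, and so do the degenerations of hypersurfaces into pairs of pants \cite{Mi}.

As $s\to\infty$, the manifold collapses onto a polyhedral complex $B$. Over the cells of top dimension, the K\"ahler polarizations converge to a fibration by Lagrangian tori. Over an arbitrary point $b\in B$ one finds a smooth affine variety $X_b$, on which the K\"ahler form tends to zero and $L$ tends to a flat unitary line bundle $\LL_b$. This variety is a thickening of the fiber. It is a union of complex tori $(\C^*)^n$ for a nonsingular fiber, and a sphere with three punctures for a hyperbolic fiber in one degree of freedom. Our main result, Theorem \ref{thm:main}, is that
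\begin{equation}\label{eq:intro}
H^0(X,K_X\otimes L)\ \longrightarrow\ \bigoplus_{b\in B}F^nH^n(X_b,\LL_b),\qquad s\to\infty,
\end{equation}
where $F^\bullet$ is the Hodge filtration. The arrow is an isomorphism for large $s$. The summands are orthogonal up to exponentially small errors, the states in each summand concentrate at the corresponding fiber, and their restrictions to that fiber converge to the given cohomology classes. No bound on the curvature of the metrics and no large-level limit are needed.

Thus \'Sniatycki's rule survives at singular fibers, once the middle cohomology is replaced by its top Hodge piece. A hyperbolic fiber carries two states, one state or none, according to the fractional parts of its action integrals. In general the number of states on a single fiber is unbounded (Remark \ref{rmk:examples}). The rest of the mixed Hodge structure is also visible, since the weight filtration measures the growth of the $L^2$-norms (Proposition \ref{prop:weight}).

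The half-form correction needs some care. An example on the sphere shows that, if $\varpi_s$ itself is used as the K\"ahler form, the corrected Bohr--Sommerfeld fibers can outnumber the states. The remedy is to use the K\"ahler form $\omega_s$ determined by $\omega_s+\frac12\rho(\omega_s)=\varpi_s$, where $\rho$ is the Ricci form. The left side of (\ref{eq:intro}) is then exactly the half-form corrected Hilbert space of \cite{KMN} (Proposition \ref{prop:half}). We show that $\omega_s$ and $\varpi_s$ are asymptotic near every nonsingular Bohr--Sommerfeld fiber (Theorem \ref{thm:forms}).

The proof has two halves. States are constructed by cutting off forms on $X_b$ and applying H\"ormander's estimate, as for Tian's peak sections \cite{Ti}. That there are no other states follows from a filtration by rates of growth. These rates are essentially the weight functions of Musta\c t\u a and Nicaise \cite{MN}, whose role in the asymptotics of integrals is explained in \cite{BJ}. The resulting count of dimensions is in the spirit of the computations of Hodge numbers by tropical methods in \cite{DK,KS}.

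The scope of the theorem should be stated plainly. It covers the singular fibers which arise from sch\"on degenerations, and not all singular integrable systems; focus-focus fibers, for instance, are not treated. We describe each singular fiber by its thickening $X_b$, and we do not construct a continuous Lagrangian fibration across it. We identify the limit of the forms $\omega_s$ only near the nonsingular Bohr--Sommerfeld fibers.

\section{Preliminaries}

\subsection{Toric K\"ahler structures}

Let $T=(\C^*)^N$, with coordinates $z=e^{y+i\theta}$. Let $P\subset\R^N$ be a Delzant polytope with integral vertices, and let $(Y,L)$ be the associated polarized toric manifold. We trivialize $L$ over $T$ so that its sections are spanned by the $z^m$, $m\in P\cap\Z^N$. An invariant positive metric on $L$ has the form $|1|^2=e^{-2h(y)}$, where $h$ is the Legendre transform of a symplectic potential on $P$. Its K\"ahler form is $2i\ddb h$ and its moment map is $\nabla h$. In particular $\nabla h$ takes values in $P$, and $h$ differs by a bounded function from
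\[
\lambda(y)=\max_{x\in P}\,x\cdot y .
\]
We fix a family $h_s$ of such metrics, defined for large $s$, with
\begin{equation}\label{eq:family}
h_s(sb)=s\phi(b)+r_s(b),\qquad b\in\R^N .
\end{equation}
Here $\phi$ is smooth with positive definite Hessian $\phi''$. The remainders $r_s$ are uniformly bounded on $\R^N$, and each of their derivatives is uniformly bounded on compact sets. It follows that $\phi-\lambda$ is bounded.

For an example, let $g_P$ be the canonical symplectic potential, let $x_0$ be an interior point of $P$, and take the symplectic potentials
\[
g_s(x)=g_P(x)+s\,g_P\big(x_0+(1-s^{-2})(x-x_0)\big).
\]
Then $\phi$ is the Legendre transform of $g_P$. This differs from the families $g_P+s\psi$ of \cite{BFMN,KMN} in that $\psi$ becomes steep at the boundary.

For fixed $b$, put $x=\nabla\phi(b)$. By (\ref{eq:family}), for $|y|\le s$,
\begin{equation}\label{eq:taylor}
E_s(y):=h_s(sb+y)-h_s(sb)-x\cdot y=\frac{\phi''(b)(y,y)}{2s}+O\Big(\frac{|y|}{s}+\frac{|y|^3}{s^2}\Big).
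\end{equation}

Pointwise norms $|\cdot|$ and volume forms $dV$ on submanifolds of $T$ always refer to the flat metric $\sum (dy_j^2+d\theta_j^2)$. If $\sigma$ is a holomorphic form of top degree on a complex submanifold, then $|\sigma|^2dV$ is a fixed multiple of $\sigma\wedge\bar\sigma$, and so does not depend on this metric.

\subsection{Degenerations of subvarieties}

Let $\D$ be a disc with coordinate $t$, and let $\cX^\circ\subset T\times\D^*$ be a closed complex submanifold of dimension $n+1$, with fibers $X_t^\circ$. We use the following form of Tevelev's condition \cite{Te,HK}.

\begin{definition}
The family is \emph{sch\"on} if there is a smooth toric variety $\cY$, with a projective toric morphism $\cY\to Y\times\C$ which is the identity on $T\times\C^*$, such that the closure $\cX$ of $\cX^\circ$ over $\D$ is a complex submanifold of $\cY$ transverse to all torus orbits.
\end{definition}

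We assume throughout that the family is sch\"on and that the closure $X_t$ of $X^\circ_t$ in $Y$ is smooth for small $t\ne0$. We put
\[
t=e^{-s},\qquad \varpi_s=2i\ddb h_s|_{X_t}.
\]

\begin{remark}\label{rmk:schon}
If $L$ is very ample on a projective manifold $X$, embed $X$ in $Y=\C\mathbb P^N$ with generic coordinates. The constant family $X\times\D$ is then sch\"on, by Bertini's theorem. The same theorem, applied on a suitable $\cY$, covers complete intersections $\sum_m c_mt^{k_m}z^m=0$ in base point free toric linear systems, with generic $c_m$ and arbitrary integers $k_m$.
\end{remark}

We orient the fan of $\cY$ so that $\log|(z,t)|$ goes to infinity in the cone $\tau$ when $(z,t)$ approaches the orbit $O_\tau$. The primitive generators of the cones then have the form $e_i=(u_i,-a_i)$, with $a_i\ge0$.

Consider a point of $\cX\cap O_\tau$ over $t=0$, and let $e_1,\dots,e_r$ generate $\tau$. There is a basis of characters $(w_1,\dots,w_r,\zeta',\zeta'')$ giving coordinates on $\cY$ near this point, with $O_\tau=\{w=0\}$. By transversality we can choose it so that $\cX$ is a graph
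\begin{equation}\label{eq:graph}
\zeta''=G(w,\zeta')
\end{equation}
over a small polydisc, on which $|w_i|<1$. Writing $\xi_i=-\log|w_i|$, we have
\begin{equation}\label{eq:xi}
y=\sum_i\xi_iu_i+O(1),\qquad s=\sum_ia_i\xi_i+O(1).
\end{equation}
We fix finitely many such charts which cover $\cX$ for small $|t|$, each of them relatively compact in a larger one.

The \emph{tropical variety} of the family is
\[
B=\{b\in\R^N:\ (b,-1)\in\tau\ \text{ for some }\tau\text{ with }\cX\cap O_\tau\ne\emptyset\}.
\]
It is a polyhedral complex of dimension $n$. Let $b\in B$, and let $\tau$ be the cone containing $(b,-1)$ in its relative interior. For $z\in T$ the point $(e^{sb}z,e^{-s})$ converges in $O_\tau$ as $s\to\infty$, and the limit defines a surjective homomorphism $T\to O_\tau$. We denote its kernel by $\Gamma_b$, and the inverse image of $\cX\cap O_\tau$ by $X_b$. Thus $X_b$ is a smooth closed algebraic subvariety of $T$ of dimension $n$, invariant under $\Gamma_b$.

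The variety $X_b$ is again sch\"on \cite{HK}. Indeed, its closure $\bar X_b$ is transverse to the orbits in any smooth projective toric compactification of $T$ which maps to $\bar O_\tau$.

\begin{lemma}\label{lem:geometry}
\textup{(a)} The manifolds $X^\circ_t$ are, on balls of a fixed radius, graphs with uniformly bounded derivatives. The part of $X_t^\circ$ over any unit cube in $y$ has uniformly bounded volume. The same holds for each $X_b$. In each chart, some translation invariant $n$-form $\Theta$ on $T$ generates the relative logarithmic canonical bundle, and $|\Theta|$ is bounded above and below on $X_t^\circ$.

\textup{(b)} For each $b\in B$ there are $c,\epsilon_0>0$ with the following property. For large $s$, there is a diffeomorphism $\iota_s$ from $X_b\cap\{|y|<2\epsilon_0s\}$ onto an open subset of $X_t^\circ$ which contains $X_t^\circ\cap\{|y-sb|\le\epsilon_0s\}$. It differs from the translation $z\mapsto e^{sb}z$ by $O(e^{-cs})$ in $C^1$.
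\end{lemma}

\begin{proof}
In the flat coordinates $\log w$, $\log\zeta$, the graph (\ref{eq:graph}) has bounded derivatives of all orders. Along it, $\partial\log t/\partial\log w_i=a_i+O(|w_i|)$, and some $a_i$ is positive. Since the chart is small, we can solve $t=\mathrm{const}$ for this $\log w_i$, with uniform bounds. The remaining logarithmic coordinates give the graphs and the form $\Theta$. As the $e_i$ are independent, (\ref{eq:xi}) confines $\xi$ to a set of bounded diameter when $y$ lies in a unit cube. This bounds the volume. The same argument applies to $\bar X_b$, and (a) follows.

For (b), write $(b,-1)=\sum_{i\in\tau}\beta_ie_i$ with $\beta_i>0$. Let $\epsilon_0$ be small. By (\ref{eq:xi}), a point of $X_t^\circ$ with $|y-sb|\le3\epsilon_0s$ can only lie in charts whose cone contains $\tau$, and it has $\xi_i\ge s\beta_i/2$ for $i\in\tau$. Replacing these $w_i$ by zero in $G$ changes the graph, and its logarithmic derivatives, by $O(e^{-cs})$. The new graph is a piece of the inverse image of $\cX\cap O_\tau$ in $T\times\C^*$, whose fiber over $t$ is $e^{sb}X_b$. Conversely, a point of $e^{sb}X_b$ in the same region lies on one of the new graphs, namely the one from a chart containing its image in $O_\tau$. Both graphs are uniformly transverse to the level sets of $t$. We let $\iota_s$ be the translation followed by normal projection.
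\end{proof}

Since $\nabla h_s$ is bounded, part (a) and the mean value inequality give
\begin{equation}\label{eq:mean}
|\sigma(q)|^2e^{-2h_s(q)}\le C\int_{X_t^\circ\cap B(q,1)}|\sigma|^2e^{-2h_s}dV
\end{equation}
for every $n$-form $\sigma$ holomorphic on the region of integration, with $C$ independent of $s$ and $q$.

\subsection{The limiting polarization}

The maps $y/s$ collapse $X_t^\circ$ onto $B$. Suppose that $b$ is interior to a cell of dimension $n$. Then $\cX\cap O_\tau$ is finite, so that $X_b$ is a finite union of cosets of a subtorus $(\C^*)^n\subset T$. By Lemma \ref{lem:geometry}(b), each of them gives a sheet of $X_t$ on which $\varpi_s$ is exponentially close to a toric K\"ahler form. The symplectic potential of this form has Hessian $s(\phi''|_{\rm cell})^{-1}+O(1)$. Therefore, as in \cite{BFMN}, the K\"ahler polarizations converge to the real polarization whose leaves are the compact tori in these cosets. We call such points $b$ \emph{nonsingular}.

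At the other points of $B$ the fibration by tori degenerates. For every $b$, by (\ref{eq:taylor}), the form $\iota_s^*\varpi_s$ tends to zero on compact subsets of $X_b$. Up to a constant factor, the metric of $L$ tends to $e^{-2x\cdot y}$, where $x=\nabla\phi(b)$. The limit is a flat unitary line bundle $\LL_b$ on $X_b$, whose flat sections are the branches of $z^x$. Being affine, $X_b$ retracts onto a complex of real dimension $n$. We regard it as a thickening of the fiber over $b$.

\subsection{The Hodge filtration}

Let $D=\bar X_b\setminus X_b$, a divisor with simple normal crossings. Let $\bar\LL_b$ be Deligne's extension of $\LL_b$, with residues in $[0,1)$. The cohomology of $\LL_b$ is computed by the complex $\Omega^\bullet(\log D)\otimes\bar\LL_b$. By a theorem of Timmerscheidt \cite{Tim}, the Hodge spectral sequence of this complex degenerates at $E_1$. In particular,
\[
F^nH^n(X_b,\LL_b)=H^0\big(\bar X_b,\Omega^n(\log D)\otimes\bar\LL_b\big).
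\]
The sections of $\bar\LL_b$ are the locally bounded holomorphic sections of $\LL_b$. By transversality the forms $dz_j/z_j$ generate $\Omega^1(\log D)$, so the flat norm of $n$-forms is comparable to a smooth metric on $\Omega^n(\log D)$. Hence $F^nH^n(X_b,\LL_b)$ is the space
\begin{equation}\label{eq:W}
W_b=\Big\{w\ \text{holomorphic $n$-form on }X_b:\ \sup_{X_b}|w|\,e^{-x\cdot y}<\infty\Big\}.
\end{equation}
This space is finite dimensional and stable under $\Gamma_b$, and its elements are algebraic.

\section{Half-form corrected K\"ahler quantization}

\subsection{Motivation}

Let $X$ be the line $z_0+z_1+z_2=0$ in $\C\mathbb P^2$, let $L=\mathcal O(2)$, and let $\phi$ be invariant under permutations of the homogeneous coordinates. In the limit, $X$ consists of three discs foliated by circles and joined along one hyperbolic fiber. Each disc has area $\frac23\cdot2\pi$.

The corrected Bohr--Sommerfeld rule of \cite{KMN} selects the circles enclosing an area in $2\pi(\frac12+\Z)$. There is one in each disc, so there are three in all. But $H^0(X,L\otimes K_X^{1/2})$ has dimension two. Therefore, if $\varpi_s$ is taken as the K\"ahler form, the corrected Bohr--Sommerfeld fibers cannot each receive a state of their own.

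The cause is the negative curvature which concentrates at the singular fiber, where the area tends to zero. It destroys the positivity of the K\"ahler form plus one half of its Ricci form. We will therefore impose the degeneration on this sum.

\subsection{Corrected quantization}

Let
\[
\cH_s=H^0(X_t,K_{X_t}\otimes L),\qquad \|\sigma\|^2=\int_{X_t^\circ}|\sigma|^2e^{-2h_s}dV .
\]
Square integrable holomorphic $n$-forms extend across divisors. Hence $\cH_s$ is the space of all holomorphic $n$-forms on $X_t^\circ$ of finite norm. In particular it can also be computed on the fiber of $\cX$, and its dimension $d$ is constant for large $s$.

Recall from \cite[Section 3]{KMN} the half-form corrected Hilbert space of a K\"ahler manifold $(X,\omega)$ with $[\omega/2\pi]-c_1(X)/2$ integral. It consists of the holomorphic sections of a hermitian line bundle of curvature $-i\omega+\frac i2\rho(\omega)$, and the inner product is defined by the Liouville measure.

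\begin{proposition}\label{prop:half}
Assume that $c_1(L)-\frac12c_1(X_t)$ is a K\"ahler class. There is a unique K\"ahler form $\omega_s$ on $X_t$ with
\begin{equation}\label{eq:AY}
\omega_s+\tfrac12\rho(\omega_s)=\varpi_s .
\end{equation}
Up to a constant factor in the norm, $\cH_s$ is the half-form corrected Hilbert space of $(X_t,\omega_s)$.
\end{proposition}

\begin{proof}
Equation (\ref{eq:AY}) reads $\rho(\omega)=-2\omega+2\varpi_s$. The theorem of Aubin and Yau \cite{Au,Y} gives a unique solution in the K\"ahler class prescribed by cohomology. Give $K_{X_t}$ the metric defined by $\omega_s^n$. Then $K_{X_t}\otimes L$ has curvature $i\rho(\omega_s)-i\varpi_s=-i\omega_s+\frac i2\rho(\omega_s)$. In the integral of the squared norm of a section against $\omega_s^n$, the volume form cancels.
\end{proof}

By Remark \ref{rmk:schon}, this applies to every K\"ahler class $[\omega]$ on a projective manifold for which $[\omega/2\pi]+c_1(X)/2$ is the class of a very ample line bundle. The hypothesis of the proposition is not needed in Section \ref{sec:real}.

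\section{Quantization in the singular real polarization}\label{sec:real}

\subsection{The space of quantum states}

\begin{definition}
The space of quantum states in the limiting real polarization is
\[
\cH_\R=\bigoplus_{b\in B}F^nH^n(X_b,\LL_b)=\bigoplus_{b\in B}W_b .
\]
\end{definition}

\begin{remark}\label{rmk:regular}
Let $b$ be nonsingular, and let $F\cong(\C^*)^n$ be a component of $X_b$. By Laurent expansion, a form on $F$ satisfying the bound in (\ref{eq:W}) is a multiple of $z^x$ times an invariant form. It can be nonzero exactly when $z^x$ is single valued on $F$, which is the Bohr--Sommerfeld condition. We recover \'Sniatycki's rule.

If $X=Y$, all points are nonsingular, and the states are indexed by the interior integral points of $P$. In the situation of Proposition \ref{prop:half}, $P$ is the moment polytope of $\omega_s$ with each facet moved outward by $\frac12$. These are then the integral points of the corrected polytope of \cite{KMN}.
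\end{remark}

\begin{remark}\label{rmk:examples}
Let $X\subset\C\mathbb P^N$ be transverse to the coordinate subspaces, and let $L=\mathcal O(k)$. The vertex $b=0$ of $B$ has $X_0=X\cap T$. Let $x_0,\dots,x_N$ be the homogeneous coordinates of $\nabla\phi(0)$, so that $\sum x_j=k$, and put $m=\sum_j(\lceil x_j\rceil-x_j)\in\{0,\dots,N\}$. Comparing orders of vanishing along the coordinate hyperplanes gives
\[
W_0\cong H^0\big(X,K_X(N+1-m)\big).
\]
So a single singular fiber can carry arbitrarily many states. If $X$ is a hyperplane, then $X_0$ is an $n$-dimensional pair of pants, and $\dim W_0$ is $n+1$, $1$ or $0$ according as $m=0$, $m=1$ or $m\ge2$.

For $n=1$ this is a hyperbolic fiber, and the $2\pi x_j$ are the areas of the three discs. These contain $\sum(\lceil x_j\rceil-1)=k+m-3$ Bohr--Sommerfeld circles, and the hyperbolic fiber carries $2-m$ states. The total is $k-1=\dim H^0(X,K_X\otimes L)$.
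\end{remark}

\subsection{Degeneration to the real polarization}

For $w\in W_b$ and $x=\nabla\phi(b)$, put
\begin{equation}\label{eq:N}
N_s(w)=\int_{X_b}|w|^2\,e^{-2x\cdot y-\phi''(b)(y,y)/s}\,dV .
\end{equation}
This increases with $s$. By Lemma \ref{lem:geometry}(a), it grows at most polynomially.

\begin{theorem}\label{thm:main}
The space $W_b$ is nonzero for only finitely many $b\in B$. For all large $s$ there is a linear isomorphism $\Phi_s:\cH_\R\to\cH_s$ with the following properties, uniformly for $w\in W_b$ and $w'\in W_{b'}$ of unit length in fixed norms.
\begin{enumerate}
\item[\textup{(i)}] For every $\delta>0$ there is $c>0$ such that
\[
\int_{X_t^\circ\cap\{|y/s-b|>\delta\}}|\Phi_sw|^2e^{-2h_s}dV=O(e^{-cs}).
\]
If $b\neq b'$, then $\langle\Phi_sw,\Phi_sw'\rangle=O(e^{-cs})$ for some $c>0$.
\item[\textup{(ii)}] $e^{-h_s(sb)}\,\iota_s^*\Phi_sw\to w$ uniformly on compact subsets of $X_b$.
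\item[\textup{(iii)}] $\|\Phi_sw\|^2=(1+o(1))\,N_s(w)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The number $\dim H^0(X_t,K_{X_t}\otimes L)$ equals the number of nonsingular Bohr--Sommerfeld tori plus the sum of $\dim F^nH^n(X_b,\LL_b)$ over the singular points $b$. In particular, this total depends neither on $\phi$ nor on the degeneration.
\end{corollary}

We first construct the states. That they span $\cH_s$ is proved in the next subsection.

\begin{proposition}\label{prop:construct}
For each finite set $S\subset B$ and all large $s$, there is an injective linear map $\Phi_s:\bigoplus_{b\in S}W_b\to\cH_s$ satisfying \textup{(i)}, \textup{(ii)} and \textup{(iii)}.
\end{proposition}

\begin{proof}
Fix $b\in S$. Since $X_b$ is a closed subvariety of the affine variety $T$, each $w\in W_b$ is the restriction of an algebraic $n$-form $\Omega_w$ on $T$. We choose $\Omega_w$ linearly in $w$. This form and its first derivatives are bounded by $Ce^{C_1|y|}$. Let $\tilde w$ be the restriction to $X_t^\circ$ of $e^{h_s(sb)}$ times the pullback of $\Omega_w$ by $z\mapsto e^{-sb}z$.

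By Lemma \ref{lem:geometry}(b), on $X_b\cap\{|y|\le2\epsilon s\}$ with $\epsilon<\epsilon_0$ we have
\[
\big|e^{-h_s(sb)}\iota_s^*\tilde w-w\big|\le Ce^{(2C_1\epsilon-c)s}.
\]
On this region $e^{x\cdot y}\ge e^{-2|x|\epsilon s}$. So for $\epsilon$ small enough,
\begin{equation}\label{eq:lift}
\big|e^{-h_s(sb)}\iota_s^*\tilde w-w\big|\le Ce^{-cs/2}\,e^{x\cdot y}.
\end{equation}
Together with (\ref{eq:W}) and (\ref{eq:taylor}), and after decreasing $\epsilon$, this gives
\begin{equation}\label{eq:gauss}
|\tilde w|\,e^{-h_s}\le Ce^{-c_1|y-sb|^2/s}\qquad\text{on }X_t^\circ\cap\{|y-sb|\le\epsilon s\}
\end{equation}
for some $c_1>0$.

Let $\chi$ be a fixed cutoff function of $y/s$, equal to $1$ for $|y/s-b|\le\epsilon/2$ and supported in $|y/s-b|<\epsilon$. Take $\epsilon$ so small that the supports for different $b\in S$ are disjoint. On the support, $\varpi_s$ is at least a constant times $s^{-1}$ times the flat K\"ahler form. Hence $|\bar\partial\chi|^2_{\varpi_s}\le C/s$.

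The manifold $X_t^\circ$ is Stein, and $2h_s$ is a strictly plurisubharmonic weight with $2i\ddb h_s=\varpi_s$. The H\"ormander--Demailly estimate for $(n,1)$-forms \cite{De} shows that the minimal solution of $\bar\partial v=\bar\partial\chi\wedge\tilde w$ satisfies
\begin{equation}\label{eq:hormander}
\|v\|^2\le C\int_{X_t^\circ}|\bar\partial\chi|^2_{\varpi_s}\,|\tilde w|^2e^{-2h_s}dV=O(e^{-c_2s})
\end{equation}
for some $c_2>0$. The last step uses (\ref{eq:gauss}) and the volume bound. We define
\[
\Phi_sw=\chi\tilde w-v\in\cH_s .
\]

Property (i) follows from (\ref{eq:gauss}), (\ref{eq:hormander}) and the disjointness of the supports. Where $\chi=1$ the form $v$ is holomorphic, so $|v|e^{-h_s}$ is exponentially small by (\ref{eq:mean}). With (\ref{eq:lift}) this gives (ii).

For (iii), pull back $\|\chi\tilde w\|^2$ by $\iota_s$. On $|y|\le s^{3/5}$ the error term in (\ref{eq:taylor}) tends to zero uniformly. Thus, by (\ref{eq:lift}), this part of the integral is $1+o(1)$ times the corresponding part of $N_s(w)$, up to an exponentially small term. The remaining parts of both integrals tend to zero faster than any power of $s$, by (\ref{eq:gauss}) and (\ref{eq:W}). Since $N_s$ is bounded below on the unit sphere of $W_b$, (iii) follows. Finally, (i) and (iii) imply injectivity.
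\end{proof}

In particular $\sum_{b\in B}\dim W_b\le d$, and only finitely many $W_b$ are nonzero.

\subsection{Completeness of the states}

Theorem \ref{thm:main} now follows from the opposite inequality.

\begin{proposition}
We have $d\le\sum_{b\in B}\dim W_b$.
\end{proposition}

\begin{proof}
Let $V_0$ be the stalk at $t=0$ of the direct image of $K_{\cX/\D}\otimes L$, with $L$ pulled back to $\cX$. By Grauert's theorem, it is a free module of rank $d$ over the ring $\C\{t\}$ of convergent series. Put $V=V_0[t^{-1}]$. Each $\sigma\in V$ gives forms $\sigma_t\in\cH_s$ for large $s$.

\emph{Step 1: rates of growth.} Let $\sigma\ne0$. In a chart $U$ we write
\[
\sigma=\sum_{\alpha\in\Z^r}f_\alpha(\zeta')\,w^\alpha\,\Theta ,
\]
where the exponents $\alpha$ which occur are bounded below. For $\beta\in\R^r_{\ge0}$ with $a\cdot\beta=1$, let
\[
v_U(\beta)=\max\{-\alpha\cdot\beta:\ f_\alpha\not\equiv0\}.
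\]
By Dickson's lemma, only finitely many of the exponents are minimal for the componentwise order. So $v_U$ is continuous and piecewise linear, and $|\sigma|\le C\max|w^\alpha|$ on $U$, the maximum being over the minimal exponents.

For $b\in B$, let $v_b(\sigma)$ be the largest of the numbers $v_U(\beta)$, over the charts whose cone contains $(b,-1)=\sum\beta_ie_i$. This is upper semicontinuous in $b$.

Consider a point of $X_t^\circ$ in $U$. By (\ref{eq:xi}), a bounded change in its coordinates $\xi_i$ achieves $a\cdot\xi=s$. Put $\beta=\xi/s$. We obtain, for each point of $X_t^\circ$, some $b\in B$ with
\begin{equation}\label{eq:pointwise}
|y-sb|\le C,\qquad |\sigma_t|\le Ce^{sv_b(\sigma)},
\end{equation}
where $C$ depends only on $\sigma$.

If $a_i=0$, then along $w_i=0$ a local frame of $L$ has order $-\lambda(u_i)$, and a regular $n$-form vanishes as a logarithmic form. Hence $\alpha_i\ge1-\lambda(u_i)$ for every exponent which occurs. The $\beta_i$ with $a_i>0$ are bounded, $\lambda$ is linear on the cone spanned by the $u_i$ with $a_i=0$, and $\phi-\lambda$ is bounded. Therefore
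\[
v_U(\beta)-\phi(b)\le C-\sum_{a_i=0}\beta_i ,
\]
and the maximum
\[
\nu(\sigma)=\max_{b\in B}\big(v_b(\sigma)-\phi(b)\big)
\]
is attained. We set $\nu(0)=-\infty$. From (\ref{eq:pointwise}), (\ref{eq:family}) and the bound on $\nabla h_s$ we get
\begin{equation}\label{eq:sup}
|\sigma_t|\,e^{-h_s}\le Ce^{s\nu(\sigma)}\qquad\text{on }X_t^\circ .
\end{equation}

\emph{Step 2: leading terms.} Let $(b,-1)$ lie in the relative interior of $\tau$. The translation $(e^{sb},e^{-s})$ multiplies $w_i$ by $e^{-s\beta_i}$ for $i\in\tau$ and fixes the other coordinates. So the limit
\[
\mathrm{in}_b\,\sigma=\lim_{s\to\infty}e^{-sv_b(\sigma)}\,\iota_s^*\sigma_t
\]
exists locally uniformly on $X_b$. On the part of $X_b$ belonging to a chart, it is the sum of the terms $f_\alpha w^\alpha\Theta$ with $-\alpha\cdot\beta=v_b(\sigma)$.

The group $\Gamma_b$ acts only on the $w_i$ with $i\in\tau$. It is the subgroup of $(\C^*)^\tau$ on which $\prod w_i^{a_i}=1$, so its character group is $\Z^\tau/\Z a$. Since $a\cdot\beta=1$, the formula $\alpha\mapsto-\alpha\cdot\beta$ defines a homomorphism
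\[
\kappa_b:\ \Z^\tau/\Z a\longrightarrow\R/\Z .
\]
Two different elements of $\Z^\tau$ with the same value of $\alpha\cdot\beta$ are different modulo $\Z a$. There is thus no cancellation in the leading term. We conclude that $\mathrm{in}_b\,\sigma\ne0$, and that it is a sum of weight vectors whose weights are mapped by $\kappa_b$ to $v_b(\sigma)$ modulo $\Z$.

Suppose that the maximum defining $\nu(\sigma)$ is attained at $b$. By (\ref{eq:sup}),
\[
e^{-sv_b(\sigma)}|\iota_s^*\sigma_t|\le Ce^{h_s(sb+y)-s\phi(b)} .
\]
Letting $s\to\infty$ and using (\ref{eq:family}) and (\ref{eq:taylor}), we find $|\mathrm{in}_b\,\sigma|\le C'e^{x\cdot y}$ on all of $X_b$. That is, $\mathrm{in}_b\,\sigma\in W_b$.

\emph{Step 3: counting.} We have $\nu(\sigma+\sigma')\le\max(\nu(\sigma),\nu(\sigma'))$ and $\nu(t\sigma)=\nu(\sigma)-1$, and $\nu$ is unchanged by units of $\C\{t\}$. For $\gamma\in\R$ let $V_{\le\gamma}$ and $V_{<\gamma}$ be the submodules where $\nu\le\gamma$ and $\nu<\gamma$.

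The condition $\nu\le0$ bounds the order of the pole along each component of the central fiber, as one sees by taking for $b$ the corresponding vertex of $B$. So $V_{\le0}\subset t^{-M}V_0$ for some $M$. Also $V_{\le0}[t^{-1}]=V$. Hence $V_{\le0}$ is free of rank $d$. As $tV_{\le0}=V_{\le-1}$, we obtain
\begin{equation}\label{eq:count}
d=\sum_{-1<\gamma\le0}\dim_\C V_{\le\gamma}/V_{<\gamma}.
\end{equation}

Define $\ell_\gamma:V_{\le\gamma}\to\bigoplus_bW_b$ by
\[
\ell_\gamma(\sigma)_b=\lim_{s\to\infty}e^{-s(\gamma+\phi(b))}\,\iota_s^*\sigma_t .
\]
This component is $\mathrm{in}_b\,\sigma$ if $v_b(\sigma)-\phi(b)=\gamma$, and zero otherwise. By Step 2, $\ell_\gamma$ is a well-defined linear map with kernel $V_{<\gamma}$. Moreover, the weights in its $b$-th component are mapped by $\kappa_b$ to $\gamma+\phi(b)$ modulo $\Z$. The images of the $\ell_\gamma$ for different $\gamma\in(-1,0]$ are therefore linearly independent, and (\ref{eq:count}) gives the result.
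\end{proof}

\begin{remark}
Let $F$ be a Bohr--Sommerfeld component over a nonsingular point $b$, and let $w$ be supported on $F$. Up to exponentially small errors and a constant factor, $\Phi_sw$ is the covariantly constant section along the torus, multiplied by $e^{-E_s}$. By (\ref{eq:taylor}), this is asymptotically a Gaussian of width $s^{-1/2}$ in the action variables. So $s^{n/2}\Phi_sw$, written in a unitary frame of $L$ and an invariant frame of the canonical bundle, converges to a nonzero multiple of the Dirac delta section on the torus, as in \cite{KMN}.
\end{remark}

\section{Norms and K\"ahler forms in the limit}

\subsection{The weight filtration}

Let $0\ne w\in W_b$. Define $j(w)$ to be the largest number of components of $D$ along whose intersection $w$ has a nonzero multiple residue. Only components around which $\LL_b$ has trivial holonomy count. The condition $j(w)\le j$ defines the weight filtration on logarithmic forms \cite{Tim}; it says that $w$ has weight at most $n+j$.

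\begin{proposition}\label{prop:weight}
As $s\to\infty$, the norm $\|\Phi_sw\|^2$ is bounded above and below by positive multiples of $s^{j(w)/2}$. If $j(w)=0$, it converges to the Hodge norm $\int_{X_b}|w|^2e^{-2x\cdot y}dV$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}(iii), it suffices to consider $N_s(w)$. Cover $\bar X_b$ by finitely many polydiscs, in each of which $D=\{p_1\cdots p_r=0\}$, and put $\xi_i=-\log|p_i|$. Up to a factor bounded above and below,
\[
|w|e^{-x\cdot y}=|f|\prod_i|p_i|^{\alpha_i},
\]
where $f$ is holomorphic and the $\alpha_i\in[0,1)$ are the residues of $\bar\LL_b$. By transversality, $1+|y|$ is comparable to $1+|\xi|$.

Expand $f=\sum_m f_mp^m$ and integrate over the arguments of the $p_i$. The contribution of the polydisc to $N_s(w)$ then lies between positive multiples of two sums of the form
\[
\sum_m\|f_m\|^2\prod_i\int_0^\infty e^{-2(m_i+\alpha_i)\xi_i-c\xi_i^2/s}\,d\xi_i ,
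\]
with different values of $c>0$. A factor is of order $s^{1/2}$ if $m_i=\alpha_i=0$, and otherwise it has a finite positive limit. The largest number of factors of the first kind in a nonzero term is $j(w)$. The last assertion follows by monotone convergence.
\end{proof}

The nonsingular Bohr--Sommerfeld tori have the top weight $2n$. At the other extreme, if $\LL_b$ has nontrivial holonomy around every component of $D$, then $\Phi_s$ is asymptotically an isometry on $W_b$ for the Hodge inner product.

\subsection{The corrected K\"ahler forms}

We finally show that the K\"ahler structures of Proposition \ref{prop:half} degenerate to the same real polarization near the Bohr--Sommerfeld tori.

\begin{theorem}\label{thm:forms}
Assume that $c_1(L)-\frac12c_1(X_t)$ is a K\"ahler class. Let $F$ be a Bohr--Sommerfeld component of $X_b$, with $b$ nonsingular. There is $\epsilon>0$ such that $|\omega_s-\varpi_s|_{\varpi_s}\to0$ uniformly on $\iota_s(F\cap\{|y|\le\epsilon s\})$.
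\end{theorem}

\begin{proof}
\emph{Step 1: a lower bound for the volume form.} Let $\sigma=\Phi_sw$, with $w\ne0$ supported on $F$. By (\ref{eq:mean}) and Proposition \ref{prop:weight}, $|\sigma|^2e^{-2h_s}\le Cs^{n/2}$ on $X_t^\circ$. Choose a ball of center $x_0$ and radius $2\kappa$ in $P$. For $0<\delta<1$, put
\[
k_s=x_0\cdot y+\kappa\sqrt{s^2+|y|^2},\qquad
f=\log\frac{|\sigma|^2e^{-2h_s}dV}{\omega_s^n}+2\delta(k_s-h_s).
\]
We have $k_s-h_s\le Cs-\kappa|y|$, and the first term of $f$ is bounded above on $X_t$. So $f$ attains its maximum at a point of $X_t^\circ$. There, by (\ref{eq:AY}),
\[
0\ge i\ddb f=(1-\delta)\varpi_s-2\omega_s+2\delta\,i\ddb k_s .
\]
Thus $\omega_s\ge\delta\,i\ddb k_s$ at that point, and $\omega_s^n\ge c_\delta\,s^{-n}(1+|y|/s)^{-3n}dV$. It follows that $\max f\le C\delta s+O(\log s)$, with $C$ independent of $\delta$. On $|y-sb|\le s$ we also have $k_s-h_s\ge-Cs$. Since $\delta$ is arbitrary,
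\begin{equation}\label{eq:volume}
\omega_s^n\ge e^{-o(s)}\,|\sigma|^2e^{-2h_s}dV\qquad\text{on }|y-sb|\le s .
\end{equation}

\emph{Step 2: the local equation.} The sheet of $X_t$ near $e^{sb}F$ is an exponentially small holomorphic graph over it. We use on it logarithmic coordinates $\sqrt s\,Z$ from $F$, chosen by a real linear change so that $\phi''(b)$ restricts to the standard quadratic form. Put $p=\operatorname{Re}Z$ and $\omega_0=i\ddb|p|^2$, and define $u$ by $\omega_s^n=e^{2u}\omega_0^n$. Then (\ref{eq:AY}) becomes
\[
\omega_s=\varpi_s+i\ddb u,\qquad(\varpi_s+i\ddb u)^n=e^{2u}\omega_0^n .
\]
By (\ref{eq:lift}), (\ref{eq:hormander}) and (\ref{eq:mean}), we have $|\sigma|e^{-h_s}\ge c\,e^{-E_s}$ on $|p|\le\epsilon\sqrt s$, if $\epsilon$ is small. Decreasing $\epsilon$ and using (\ref{eq:taylor}) and (\ref{eq:volume}), we may assume that on this region
\[
0.9\,\omega_0\le\varpi_s\le1.1\,\omega_0,\qquad u\ge-0.6|p|^2-o(s).
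\]
All the functions are periodic in $\operatorname{Im}Z$, so the maximum principle applies over balls in $p$.

Let $|p_0|\le\epsilon\sqrt s/100$. For large $s$, the function $u+0.7|p-p_0|^2$ is positive on $|p-p_0|=\epsilon\sqrt s/2$. At an interior minimum we have $\omega_s\ge0.2\,\omega_0$, which bounds $u$ from below. Therefore $u\ge-C$ on $|p|\le\epsilon\sqrt s/100$.

\emph{Step 3: convergence.} Define $u_0$ by $\varpi_s^n=e^{2u_0}\omega_0^n$. Let $|p_0|\le\epsilon\sqrt s/200$, and let $R$ be large and fixed. On $|p-p_0|\le R$, the coefficients of $\varpi_s$ differ from constants by $o(1)$ in $C^\infty$.

The function $u+|p-p_0|^2/R$ is at least $R-C$ on the boundary of this ball. At an interior minimum, $\omega_s\ge\varpi_s-\omega_0/R$. Hence $u\ge u_0-C/R-o(1)$ over $p_0$.

Put $q=1-|p-p_0|^2/R^2$. The function $u+(n+1)\log q$ has an interior maximum, at which $\omega_s\le\varpi_s+CR^{-2}q^{-2}\omega_0$. Taking determinants and multiplying by $q^{2n+2}$ gives $u\le u_0+C/R^2+o(1)$ over $p_0$.

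As $R$ is arbitrary, $u-u_0\to0$ uniformly on $|p|\le\epsilon\sqrt s/200$. On each unit ball in the coordinates $Z$, the implicit function theorem gives an exact solution $u_1$ of the equation, with $u_1-u_0\to0$ in $C^\infty$. We now use Savin's theorem \cite{Sa}, as in \cite{Li}. It states that if zero solves an elliptic equation which is smooth and uniformly elliptic near zero, then a solution which is sufficiently small in $C^0$ is small in $C^{2,\alpha}$ on a smaller ball. Applied to $u-u_1$, it gives $i\ddb u\to0$, which proves the theorem.
\end{proof}

\end{document}
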